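\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\Xset{\mathcal{X}}
\def\bmu{\boldsymbol{\mu}}
\def\Sel{\mathrm{Sel}}
\def\Hom{\mathrm{Hom}}
\def\image{\mathrm{image}}
\def\Hfppf{H_{\mathrm{fppf}}}
\def\too{\longrightarrow}
\def\map#1{\;\xrightarrow{#1}\;}
\def\isom{\xrightarrow{\sim}}

\title{A short proof of the Selmer companion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur and Rubin gave conditions under which a congruence between two elliptic curves identifies the $p^k$-Selmer groups of all their quadratic twists. We give a short proof of their theorem, which needs no explicit description of the local Kummer images and no separate argument for $p=2$. The proof also allows good reduction above $2$ when the congruence is integral there. In a supplement we show that for $p=3$ a congruence modulo $3^k$, rather than $3^{k+1}$, is always enough.
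\end{abstract}

\maketitle

\section{Introduction}

An isomorphism of Galois modules $E_1[n] \cong E_2[n]$ places the $n$-Selmer groups of two elliptic curves in the same cohomology group. The Selmer groups may still differ, because the local conditions that define them depend on the curves. Mazur and Rubin \cite{MR} studied when they agree throughout a family of quadratic twists.

\begin{defn}[\cite{MR}]
Elliptic curves $E_1$ and $E_2$ over a number field $K$ are called \emph{$n$-Selmer companions} when $\Sel_n(E_1^\chi/K) \cong \Sel_n(E_2^\chi/K)$ for all quadratic characters $\chi$ of $K$.
\end{defn}

The main theorem of \cite{MR}, restated as Theorem \ref{comp} below, is a criterion for $p^k$-Selmer companionship. Infinite families of companions have since been found by Spencer \cite{spencer} and Naccarato \cite{naccarato}, and there are analogues for modular forms \cite{JMS,AJS}. \v{C}esnavi\v{c}ius \cite{ces} proved a related theorem for abelian varieties, assuming that $p$ divides no Tamagawa number.

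The proof in \cite{MR} determines the image of each local Kummer map and then compares the answers for the two curves. Most of the work occurs when $p=2$, at primes where the reduction is potentially multiplicative but not split. There it requires a twisted Kummer map, a case division according to whether the Tate parameter is a norm, a relation between the two Tate parameters, and a comparison of explicit cocycles (Definition 5.5, Lemmas 5.6 and 5.7, and Case 4 in \S6 of \cite{MR}).

Our proof uses none of these steps. Given an isomorphism $E_1[m] \cong E_2[m]$ and a divisor $n$ of $m$, the obstruction to matching the local conditions modulo $n$ at a place $v$ is a homomorphism
$$
\theta_n : E_1(K_v) \too H^1(K_v,E_2).
$$
Directly from its definition,
\begin{equation}
\label{key}
\theta_n = (m/n)\,\theta_m.
\end{equation}
So it is enough to find a small integer that kills $\theta_m$. Passing to a quadratic extension costs only a factor of $2$, which reduces the difficult case above to split multiplicative reduction and Hilbert's Theorem 90. At the other bad primes, the component group shows that $6$ kills $\theta_m$. By \eqref{key}, the extra power of $p$ in the hypotheses for $p \le 3$ absorbs these factors.

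The map $\theta_n$ is not new. It comes from the theory of visibility of Cremona and Mazur \cite{CM}, and Agashe and Stein \cite{AS} and Fisher \cite{fisher} gave conditions for its local vanishing. Its vanishing for good and for split multiplicative reduction, which we reprove in a few lines, is also known: see \cite[Lemma 5.4 and Proposition 5.8]{MR}, and compare \cite[Theorem 3.1]{AS} and \cite[Theorem 4.2]{fisher}. Passage to a quadratic extension is used in \cite[\S6, Case 5]{MR} for odd $p$, where it loses nothing. Our contribution is the use of \eqref{key}, which makes that passage available for every $p$ and replaces the calculation of Kummer images by a bound on an exponent.

The classical results we need are stated in \S\ref{local}; each of them also underlies the original proof. The proof itself is in \S\S\ref{pairs}--\ref{proofsect}. In \S\ref{more}, which is not needed for Theorem \ref{comp}, we weaken the hypotheses when $p=3$.

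\subsection*{Notation}
All fields of definition have characteristic zero. We write $G_K$ for the Galois group of an algebraic closure $\bar K$ over $K$, and put $\Xset(K) := \Hom(G_K,\{\pm1\})$. For an elliptic curve $E/K$ and $\chi \in \Xset(K)$, we identify $E^\chi(\bar K)$ with $E(\bar K)\otimes\chi$. Thus a $G_K$-isomorphism $E_1[m] \to E_2[m]$ is also a $G_K$-isomorphism $E_1^\chi[m] \to E_2^\chi[m]$.

We abbreviate $H^1(G_K,E(\bar K))$ to $H^1(K,E)$. The Kummer map $\kappa_{E/K}$ modulo $n$ sits in the exact sequence
\begin{equation}
\label{kummer}
0 \too E(K)/nE(K) \map{\kappa_{E/K}} H^1(K,E[n]) \too H^1(K,E).
\end{equation}
When $K$ is a number field, $\Sel_n(E/K)$ consists of the classes in $H^1(K,E[n])$ whose restriction to $K_v$ lies in $\image(\kappa_{E/K_v})$ for all places $v$. Good reduction counts as potentially good, and multiplicative reduction as potentially multiplicative.

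\section{Elliptic curves over local fields}
\label{local}

Here $K$ is a finite extension of $\Q_\ell$ with ring of integers $\cO$, and $E/K$ is an elliptic curve with N\'eron model $\cE/\cO$.

\begin{prop}[Tate; see {\cite[\S\S V.3, V.5]{silverman2}}]
\label{tate}
If $E$ has potentially multiplicative reduction, then there are an element $q \in K^\times$ of positive valuation, a character $\psi \in \Xset(K)$, and a surjective homomorphism $\tau : \bar K^\times \to E(\bar K)$ with kernel $q^\Z$, such that
$$
\tau(u)^\sigma = \psi(\sigma)\tau(u^\sigma) \qquad (u \in \bar K^\times,\ \sigma \in G_K).
$$
\end{prop}

The map $\tau$ is the uniformization of the Tate curve with $j$-invariant $j(E)$, followed by a $\bar K$-isomorphism from that curve to $E$. The latter is unique up to sign.

\begin{defn}
In this situation the \emph{canonical subgroup} of $E[m]$ is
$$
\cC_{E/K}[m] := \tau(\bmu_m) \cong \bmu_m \otimes \psi .
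$$
It depends only on $E$ over $\bar K$, so it is unaffected by quadratic twists and by finite extensions of $K$.
\end{defn}

Let $E^0(K)$ be the group of points with nonsingular reduction on a minimal Weierstrass model, and put $\Phi_E(K) := E(K)/E^0(K)$.

\begin{prop}
\label{potgood}
Let $E$ have potentially good reduction.
\begin{enumerate}
\item
If $m \ge 3$ is prime to $\ell$, then $E$ has good reduction if and only if $E[m]$ is unramified.
\item
If $E$ has bad reduction, then $E^0(K)$ is a pro-$\ell$ group and $|\Phi_E(K)| \le 4$. Moreover, $\Phi_E(K)$ can be cyclic of order $4$ only if $\ell = 2$.
\end{enumerate}
\end{prop}

Part (i) is \cite[\S2, Corollary 2 of Theorem 2]{serretate}. Part (ii) comes from the classification of additive fibers; see \cite[\S\S VII.2, VII.6]{silverman1} and \cite[\S IV.9]{silverman2}. (A cyclic group of order $4$ requires type $\mathrm{I}_\nu^*$ with $\nu$ odd. For $\ell \ne 2$ such a curve is a quadratic twist of one with multiplicative reduction.)

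\begin{prop}[Lang \cite{lang}; see {\cite[Lemma 2.3]{ces}}]
\label{lang}
If $E$ has good reduction, then $\Hfppf^1(\cO,\cE) = 0$.
\end{prop}

This is Lang's theorem over the residue field, combined with Hensel's lemma.

\begin{prop}[Raynaud {\cite[Corollaire 3.3.6]{raynaud}}]
\label{raynaud}
If the ramification index of $K/\Q_\ell$ is less than $\ell-1$, then passage to the generic fiber is fully faithful on finite flat commutative $\cO$-group schemes of $\ell$-power order.
\end{prop}

\section{Main theorem}

Let $K$ be a number field, $p$ a prime, and $k \ge 1$. Put $m := p^k\gcd(p,6)$, so that $m = p^{k+1}$ for $p \le 3$ and $m = p^k$ otherwise.

\begin{thm}[Mazur--Rubin {\cite[Theorem 3.1]{MR}}]
\label{comp}
Let $E_1, E_2$ be elliptic curves over $K$ with the following properties:
\begin{enumerate}
\item
they admit a $G_K$-isomorphism $\lambda : E_1[m] \isom E_2[m]$;
\item
they have the same set $S$ of primes of potentially multiplicative reduction;
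\item
$\lambda(\cC_{E_1/K_v}[m]) = \cC_{E_2/K_v}[m]$ for each $v \in S$;
\item
if $v \mid p$ and $v \notin S$, then $k=1$, both curves have good reduction at $v$, and the ramification index $e(v/p)$ is less than $p-1$.
\end{enumerate}
Then $\lambda$ induces an isomorphism
$$
\Sel_{p^k}(E_1^\chi/F) \isom \Sel_{p^k}(E_2^\chi/F)
$$
whenever $F/K$ is finite and $\chi \in \Xset(F)$. Hence the two curves are $p^k$-Selmer companions over each such $F$.
\end{thm}

\begin{rem}
\label{embed}
Condition (iii) is stated using an embedding $\bar K \to \bar K_v$ over $K$. Since $\lambda$ is $G_K$-equivariant, the choice of embedding does not matter.
\end{rem}

\begin{rem}
We will deduce Theorem \ref{comp} from Theorem \ref{comp2}, which also contains the stronger form \cite[Theorem 6.1]{MR}. The requirement $k=1$ in (iv) will not be used.
\end{rem}

\section{Pairs of elliptic curves over local fields}
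\label{pairs}

In this section $K$ is a local field, $m \ge 3$ is any integer, $E_1$ and $E_2$ are elliptic curves over $K$, and $\lambda : E_1[m] \isom E_2[m]$ is a $G_K$-isomorphism.

\subsection{The obstruction}

\begin{defn}
For $n \mid m$, let $\theta_{n,K}$ be the composition
$$
E_1(K) \map{\kappa_{E_1/K}} H^1(K,E_1[n]) \map{\lambda} H^1(K,E_2[n]) \too H^1(K,E_2).
$$
Explicitly, if $P \in E_1(K)$ and $nQ = P$, then $\theta_{n,K}(P)$ is the class of the cocycle $\sigma \mapsto \lambda(Q^\sigma - Q)$.
\end{defn}

By \eqref{kummer}, the map $\theta_{n,K}$ factors through $E_1(K)/nE_1(K)$, and
\begin{equation}
\label{crit}
\theta_{n,K} = 0 \iff \lambda(\image(\kappa_{E_1/K})) \subset \image(\kappa_{E_2/K}) \text{ in $H^1(K,E_2[n])$}.
\end{equation}

\begin{lem}
\label{formal}
Let $n$ divide $m$.
\begin{enumerate}
\item
If a positive integer $a$ kills $\theta_{n,K}$, then $\theta_{n/\gcd(a,n),K} = 0$.
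\item
If $L/K$ is finite and $\theta_{n,L} = 0$, then $[L:K]$ kills $\theta_{n,K}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d \mid n$ and $P = nQ \in E_1(K)$. Then $P = (n/d)(dQ)$, and
$$
\lambda((dQ)^\sigma - dQ) = d\,\lambda(Q^\sigma - Q).
$$
Hence $\theta_{n/d,K} = d\,\theta_{n,K}$. In (i), both $a$ and $n$ kill $\theta_{n,K}$, so we may take $d = \gcd(a,n)$.

In (ii), the restriction of $\theta_{n,K}(P)$ to $L$ is $\theta_{n,L}(P) = 0$, and restriction followed by corestriction is multiplication by $[L:K]$.
\end{proof}

For the rest of this section $K$ is a finite extension of $\Q_\ell$. We use the notation of \S\ref{local}, with a subscript $i$ for objects attached to $E_i$.

\subsection{Potentially multiplicative reduction}

\begin{lem}
\label{mult}
If both curves have potentially multiplicative reduction and $\lambda(\cC_{E_1/K}[m]) = \cC_{E_2/K}[m]$, then $2\,\theta_{m,K} = 0$.
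\end{lem}

\begin{proof}
We have $\bmu_m\otimes\psi_1 \cong \bmu_m\otimes\psi_2$ and $m \ge 3$, so $\psi_1 = \psi_2$. This character cuts out an extension $L/K$ of degree at most $2$, and both $\tau_1$ and $\tau_2$ are $G_L$-equivariant. By Lemma \ref{formal}(ii) it suffices to prove that $\theta_{m,L} = 0$.

Let $P = \tau_1(u) \in E_1(L)$. For $\sigma \in G_L$, the element $u^\sigma/u$ lies in $q_1^\Z$ and has valuation zero, so $u \in L^\times$. Choose $w \in \bar K^\times$ with $w^m = u$, and put $Q = \tau_1(w)$. Then $mQ = P$, and for $\sigma \in G_L$ we have
$$
\lambda(Q^\sigma - Q) = \lambda(\tau_1(w^\sigma/w)) \in \lambda(\tau_1(\bmu_m)) = \tau_2(\bmu_m).
$$
Since $\tau_2$ is injective on $\bmu_m$, this cocycle is the image under $\tau_2$ of a cocycle with values in $\bmu_m \subset \bar K^\times$. So $\theta_{m,L}(P)$ comes from $H^1(L,\bar K^\times)$, which is zero by Hilbert's Theorem 90.
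\end{proof}

\subsection{Good and potentially good reduction}

\begin{lem}
\label{good}
Let $n$ divide $m$. If both curves have good reduction and the restriction of $\lambda$ to $E_1[n]$ extends to a homomorphism $\cE_1[n] \to \cE_2[n]$ over $\cO$, then $\theta_{n,K} = 0$.
\end{lem}

\begin{proof}
Multiplication by $n$ on the abelian scheme $\cE_1$ is faithfully flat, so the Kummer sequence is exact for the fppf topology over $\cO$. Its connecting map is compatible with restriction to $K$. Therefore $\theta_{n,K}$ factors as
$$
E_1(K) = \cE_1(\cO) \too \Hfppf^1(\cO,\cE_1[n]) \map{\lambda} \Hfppf^1(\cO,\cE_2) \too H^1(K,E_2),
$$
and $\Hfppf^1(\cO,\cE_2) = 0$ by Proposition \ref{lang}.
\end{proof}

\begin{lem}
\label{away}
If both curves have potentially good reduction and $\ell \nmid m$, then $6\,\theta_{m,K} = 0$. If moreover $E_1$ has good reduction, then $\theta_{m,K} = 0$.
\end{lem}

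\begin{proof}
If $E_1$ has bad reduction, then Proposition \ref{potgood}(ii) shows that
$$
E_1(K)/mE_1(K) \cong \Phi_{E_1}(K)/m\Phi_{E_1}(K)
$$
and that $6$ kills this group (note that $m$ is odd when $\ell = 2$).

If $E_1$ has good reduction, then so does $E_2$, by Proposition \ref{potgood}(i). The group schemes $\cE_i[m]$ are finite \'etale over $\cO$, so $\lambda$ extends to them and Lemma \ref{good} applies.
\end{proof}

\section{Proof of Theorem \ref{comp}}
\label{proofsect}

We return to a number field $K$ and a prime power $p^k$, and set
$$
m := p^k\gcd(p,6), \qquad n := p^k\gcd(p,2).
$$
Then $m \ge 3$, $n \mid m$, and $m/\gcd(6,m) = n/\gcd(2,n) = p^k$. For odd $p$ the next statement is \cite[Theorem 6.1]{MR}. For $p=2$ it is more general, since that theorem requires all primes above $2$ to lie in $S$.

\begin{thm}
\label{comp2}
The conclusion of Theorem \ref{comp} holds under its hypotheses \textup{(i)--(iii)} together with the following one:
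\begin{enumerate}
\item[\textup{(iv$'$)}]
if $v \mid p$ and $v \notin S$, then both curves have good reduction at $v$, and the restriction of $\lambda$ to $E_1[n]$ extends to an isomorphism $\cE_1[n] \isom \cE_2[n]$ over the ring of integers of $K_v$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypotheses are preserved by finite extension of $K$: for (iii) use Remark \ref{embed}, and for (iv$'$) base change the abelian schemes and the given isomorphism. So we may take $F=K$.

Fix $\chi \in \Xset(K)$ and a place $v$ of $K$. For $j \mid m$, write $\theta_j$ for the map $\theta_{j,K_v}$ attached to $(E_1^\chi,E_2^\chi,\lambda)$. We claim that
\begin{equation}
\label{claim}
6\,\theta_m = 0 \quad\text{or}\quad 2\,\theta_n = 0.
\end{equation}

\medskip\noindent\emph{Case 1: $v \mid \infty$.}
The group $G_{K_v}$ has order at most $2$, so $2\,\theta_m = 0$.

\medskip\noindent\emph{Case 2: $v \in S$.}
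Twisting preserves potentially multiplicative reduction and the canonical subgroups, so $2\,\theta_m = 0$ by Lemma \ref{mult}.

\medskip\noindent\emph{Case 3: $v \notin S$ and $v \nmid p\infty$.}
Both twists have potentially good reduction, so $6\,\theta_m = 0$ by Lemma \ref{away}.

\medskip\noindent\emph{Case 4: $v \notin S$ and $v \mid p$.}
Let $L/K_v$ be the extension of degree at most $2$ cut out by $\chi$. Over $L$ the triple $(E_1^\chi,E_2^\chi,\lambda)$ becomes $(E_1,E_2,\lambda)$, so $\theta_{n,L} = 0$ by (iv$'$) and Lemma \ref{good}. Hence $2\,\theta_n = 0$ by Lemma \ref{formal}(ii).

\medskip
This proves \eqref{claim}, and Lemma \ref{formal}(i) now gives $\theta_{p^k} = 0$. By \eqref{crit}, $\lambda$ carries the local Kummer image of $E_1^\chi$ modulo $p^k$ into that of $E_2^\chi$. As $v$ was arbitrary, $\lambda$ maps $\Sel_{p^k}(E_1^\chi/K)$ into $\Sel_{p^k}(E_2^\chi/K)$. The hypotheses are symmetric in the two curves, so $\lambda^{-1}$ gives the inverse map.
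\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $v \mid p$ with $v \notin S$. By (iv), both curves have good reduction at $v$ and $e(v/p) < p-1$. Proposition \ref{raynaud}, applied over $K_v$, extends the restriction of $\lambda$ to an isomorphism $\cE_1[n] \isom \cE_2[n]$. Thus (iv) implies (iv$'$), and Theorem \ref{comp2} applies.
\end{proof}

\section{Additional remarks}
\label{more}

\subsection{The prime $3$}

Mazur and Rubin observed that $m = 3^k$ suffices for $p=3$ if the Kodaira types $\mathrm{II}$, $\mathrm{IV}$, $\mathrm{II}^*$ and $\mathrm{IV}^*$ do not occur \cite[Remark 3.3]{MR}. The construction in \cite{spencer} involves checking this restriction. In fact it can be omitted.

\begin{thm}
\label{three}
For $p=3$, Theorems \ref{comp} and \ref{comp2} remain true with $m = 3^k$.
\end{thm}

The extra ingredient is the next lemma. It rests on the fact that a hyperbolic plane has only two isotropic lines, a familiar tool in the study of local conditions (see for example \cite{KMR}).

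\begin{lem}
\label{lines}
Let $K$ be a finite extension of $\Q_\ell$ with $\ell \ne 3$, and let $m = 3^k$. If $E_1$ and $E_2$ have bad, potentially good reduction over $K$, then every $G_K$-isomorphism $E_1[m] \cong E_2[m]$ identifies their Kummer images modulo $m$.
\end{lem}

\begin{proof}
Call the common module $M$. Let $W_i \subset H := H^1(K,M)$ be the Kummer image of $E_i$, and let $U \subset H$ be the subgroup of unramified classes.

By Tate's local duality \cite[Chapter I, \S\S2--3]{milne}, the Weil pairing of $E_i$ induces a perfect symmetric cup product pairing $H \times H \to \Z/m\Z$, for which $W_i$ is its own orthogonal complement. The two Weil pairings are perfect alternating forms on $M \cong (\Z/m\Z)^2$, so they differ by a unit. We may therefore use one pairing $\langle\;,\,\rangle$ for both curves. The group $U$ has order $|M^{G_K}|$, and it is isotropic because cup products of unramified classes come from $H^2(\hat\Z,\bmu_m) = 0$.

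By Proposition \ref{potgood}(ii), multiplication by $m$ is bijective on $E_i^0(K)$, so
$$
W_i \cong \Phi_{E_i}(K)/m\Phi_{E_i}(K), \qquad M^{G_K} \cong \Phi_{E_i}(K)[m].
$$
Hence $U$, $W_1$ and $W_2$ have the same order, either $1$ or $3$. We may assume it is $3$. Then $|H| = 9$ and $|\Phi_{E_i}(K)| = 3$.

If $L/K$ is finite and unramified, a minimal model over $K$ stays minimal over $L$, so $\Phi_{E_i}(K) \to \Phi_{E_i}(L)$ is injective. The target has order at most $4$, so this map is bijective. Thus no nonzero class of $W_i$ dies over $L$. It follows that $W_i \cap U = 0$, and $H = W_i \oplus U$ for $i=1,2$.

Let $x$ generate $W_1$, and choose $u \in U$ with $x+u \in W_2$. Then
$$
0 = \langle x+u,x+u\rangle = 2\langle x,u\rangle .
$$
So $u$ is orthogonal to $W_1 \oplus U = H$. Therefore $u = 0$ and $W_1 = W_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Follow the proof of Theorem \ref{comp2} with $m = n = 3^k$; we need $\theta_m = 0$ at each place. Cases 1, 2 and 4 give $2\,\theta_m = 0$, which suffices because $m$ is odd. In Case 3, Proposition \ref{potgood}(i) shows that the twists either both have good reduction or both have bad reduction. Apply Lemma \ref{away} in the first event and Lemma \ref{lines} in the second. The deduction of Theorem \ref{comp} is unchanged.
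\end{proof}

\subsection{The prime $2$}

The analogous statement for $p^k=2$ is false. Let $E/\Q$ have multiplicative reduction at $2$. Then $E$ and any quadratic twist of $E$ satisfy the hypotheses of Theorem \ref{comp} with $2$ in place of $m$. But both parities of $2$-Selmer rank occur among the quadratic twists of $E$ \cite{KMR}.

\end{document}
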